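\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\hD}{\widehat{D}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{\bfseries Limiting spectra of Toeplitz hyperdeterminants\\
and asymptotics of rectangular Jack functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting distribution of the eigenvalues of Toeplitz hypermatrices,
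defined through Cayley's hyperdeterminant of order $2m$.
For every real symbol the limit is Szeg\H{o}'s law, although the eigenvalues need not be real.
For a rational symbol whose poles have distinct moduli we give an explicit formula, which depends on $m$:
a pole of order $k$ acts as $(-k \bmod m)$ zeros.
The case $m=1$ is Day's theorem.
We also prove Szeg\H{o}'s first limit theorem for all orders and all finite positive measures,
and we find the exact order of growth of Toeplitz hyperdeterminants with meromorphic symbols
of nonzero winding number, hence of rectangular Jack functions.

\medskip
\noindent
{\bf MSC-class}: primary 47B35; secondary 15A15, 05E05, 60B20 \\
{\bf Key words}: hyperdeterminant, Toeplitz matrix, eigenvalue distribution,
Szeg\H{o} limit theorem, Jack function, circular $\beta$-ensemble.
\end{abstract}

\section{Introduction}

Let $f(z)=\sum_k d(k)z^k$ be a function on the unit circle $\bT$,
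and let $\dd z$ be the normalized Haar measure.
If $f\ge0$ is integrable, Szeg\H{o}'s first limit theorem says that
$$
\lim_{n\to\infty}\big(\det(d(i-j))_{1\le i,j\le n}\big)^{1/n}
=\cM(f):=\exp\int_\bT\log|f|\,\dd z .
$$
If $f$ is real, the eigenvalues of these matrices are distributed in the limit like the values of $f$;
see \cite{Simon,TZ}, and \cite{Tilli} for a class of complex symbols.
For general complex symbols the limit is quite different.
It was found by Schmidt and Spitzer \cite{SS} and Hirschman \cite{Hirschman} for Laurent polynomials,
and by Day \cite{Day} for rational functions.

Cayley's hyperdeterminant of an array with $2m$ indices is
$$
{\det}^{[2m]}(A)=\frac1{n!}\sum_{\sigma_1,\dots,\sigma_{2m}\in\mathfrak S_n}
\sgn(\sigma_1\cdots\sigma_{2m})\prod_{i=1}^nA(\sigma_1(i),\dots,\sigma_{2m}(i)).
$$
The array $d(i_1+\dots+i_m-i_{m+1}-\dots-i_{2m})$ gives the Toeplitz hyperdeterminant of $f$,
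considered by Luque and Thibon \cite{LT} and by Matsumoto \cite{M}.
We divide it by its value at $f=1$ and denote the quotient by $\hD_n(f)$.
By \cite[Theorem 4.1]{M},
\begin{equation}\label{eq:Heine}
\hD_n(f)=\frac1{Z_n}\int_{\bT^n}|V(z_1,\dots,z_n)|^{2m}\prod_{i=1}^nf(z_i)\,\dd z_i,
\qquad Z_n=\frac{\Gamma(1+mn)}{\Gamma(1+m)^n},
\end{equation}
where $V$ is the Vandermonde product.
This is an average over the circular $\beta$-ensemble with $\beta=2m$.
Matsumoto proved that rectangular Jack functions with parameter $m$ or $1/m$
are Toeplitz hyperdeterminants whose symbols have nonzero winding number.

The asymptotic theory of \eqref{eq:Heine} has concentrated on two classes of symbols.
For exponentials of regular functions there is a strong Szeg\H{o} theorem
\cite{Johansson,Lambert,M,Gorbunov}.
For Fisher--Hartwig singularities there are the conjectures of Forrester and Frankel \cite{FF}
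and the recent work \cite{CMNN}.
The eigenvalue problem leads outside both classes.
It involves the symbols $\lambda-f$, which may have no regularity or may wind around the origin.

We define the {\it eigenvalues} of the Toeplitz hypermatrix of $f$ as the roots of the monic polynomial
$$
\chi_n(\lambda)=\hD_n(\lambda-f)
$$
of degree $n$, and we denote by $\nu_n$ their normalized counting measure.
For $m=1$ they are the usual eigenvalues.
Our goal is to find the limit of $\nu_n$.

The answer uses the following notion.
The {\it $m$-zeros} of a meromorphic function are its zeros, repeated according to their orders,
together with its poles, where
\begin{center}
a pole of order $k$ is repeated $(-k\bmod m)\in\{0,1,\dots,m-1\}$ times.
\end{center}
Suppose that $F$ has no zero or pole on $\bT$ and has winding number $-\kappa\le0$.
Let $\zeta_1,\zeta_2,\dots$ be its $m$-zeros in $1<|z|<\infty$, ordered by increasing modulus, and put
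$$
\Lambda_m(F)=\frac{\cM(F)}{|\zeta_1\zeta_2\cdots\zeta_\kappa|}.
$$
If the winding number is positive, put $\Lambda_m(F)=\Lambda_m(F(1/z))$.
Our main result is that, for a rational function $f$ whose poles have distinct moduli,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\nu_n=\frac1{2\pi}\,\Delta_\lambda\log\Lambda_m(\lambda-f).
\end{equation}
When $m=1$ the poles are not counted, and \eqref{eq:main} is Day's measure.
When $f$ is a Laurent polynomial, we obtain the measure of Schmidt, Spitzer and Hirschman for every $m$.
In general the limit depends on $m$.
In Example \ref{ex:loop} the Toeplitz matrix has a real limiting spectrum,
while for every $m\ge2$ two thirds of the eigenvalues accumulate on a closed curve.

We do not treat poles of equal modulus in \eqref{eq:main}.
Nor do we solve the problem, raised in \cite{M}, of a determinant-like formula
for Jack functions of arbitrary shape.
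The paper is arranged as follows.

In \S2 we prove Szeg\H{o}'s first limit theorem for $\hD_n$ and an arbitrary finite positive measure.

In \S3 we deduce the eigenvalue distribution for real symbols and for Tilli's class.
The use of logarithmic potentials in such questions goes back to \cite{Hirschman,Widom}.

In \S4 we find the asymptotics of $\hD_n$ when the contour meets a single zero or pole.
We use loop equations, as in \cite{Johansson}, and iterate them, as in \cite{BG}.
The iteration overcomes the cancellation in the complex weight.

Finally, in \S5 we move the contour across the poles, obtain the asymptotics for meromorphic symbols
and rectangular Jack functions, and prove \eqref{eq:main}.

\section{Szeg\H{o}'s first limit theorem}

In \S\S2--4 the parameter $m$ may be any positive real number, with \eqref{eq:Heine} as the definition.
For a finite complex measure $\mu$ on $\bT$ we define $\hD_n(\mu)$ by replacing $f\,\dd z$ with $\mu$.
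Clearly $|\hD_n(\mu)|\le\hD_n(|\mu|)$, and $\hD_n$ is increasing on positive measures.
For $\mu\ge0$ put
$$
R(\mu)=\limsup_{n\to\infty}\hD_n(\mu)^{1/n}.
$$
We write $\|\mu\|$ for the total variation, and $p_k=z_1^k+\dots+z_n^k$.

\begin{lem}\label{lem:small}
Let $M\ge m$ be an odd integer. For every finite positive measure $\nu$,
$$
\hD_n(\dd z+\nu)\le\exp\big(2n\sqrt{M\|\nu\|}\big).
$$
\end{lem}

\begin{proof}
Fix $z_{k+1},\dots,z_n$.
As a function of $z_1,\dots,z_k$, the polynomial $V^M$ is antisymmetric
and has degree less than $Mn$ in each variable.
So it is a linear combination of the alternants $a_I=\det(z_i^l)_{i\le k,\,l\in I}$,
where $I$ runs over the $k$-subsets of $\{0,\dots,Mn-1\}$.
These are orthogonal on $\bT^k$ with squared norm $k!$.
The Cauchy--Binet formula and Hadamard's inequality give $\sum_I|a_I|^2\le(Mn)^k$.
By the Cauchy--Schwarz inequality,
$$
\sup_{\bT^k}|V|^{2M}\le\frac{(Mn)^k}{k!}\int_{\bT^k}|V|^{2M}
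\le\frac{(Mn)^k}{k!}\,\sup_{\bT^k}|V|^{2M-2m}\int_{\bT^k}|V|^{2m}.
$$
Thus $\sup|V|^{2m}\le\frac{(Mn)^k}{k!}\int|V|^{2m}$.
Expanding the product measure, we obtain
$$
\hD_n(\dd z+\nu)\le\sum_{k=0}^n\binom nk\frac{(Mn\|\nu\|)^k}{k!}
\le\sum_{k\ge0}\frac{(Mn^2\|\nu\|)^k}{k!^2}\le\exp\big(2n\sqrt{M\|\nu\|}\big).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:cont}
If $\mu\ge0$ and $h$ is continuous and strictly positive, then $R(h\mu)=\cM(h)R(\mu)$.
\end{lem}

\begin{proof}
For $0<\rho<1$ and $z\in\bT$ we have $|1-\rho z|^2\ge\rho|1-z|^2$. Hence
$$
(1-\rho)^n\rho^{n(n-1)/2}|V|^2\le\prod_{i,l}|1-\rho z_i\bar z_l|
=\exp\Big(-\sum_{k\ge1}\frac{\rho^k|p_k|^2}{k}\Big).
$$
Fix $\varepsilon>0$.
Uniform approximation of $\log h$ by a trigonometric polynomial gives $k_0$ and $c_0>0$ such that
$\prod h(z_i)>(e^\varepsilon\cM(h))^n$ implies $|p_k|\ge c_0n$ for some $1\le k\le k_0$.
Taking $\rho=1-1/n$, we see that $|V|^{2m}\le e^{-cn^2}$ at such points, for some $c>0$ and all large $n$.
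Jensen's inequality gives $Z_n\ge1$, so
$$
\hD_n(h\mu)\le(e^\varepsilon\cM(h))^n\hD_n(\mu)+\|h\mu\|^ne^{-cn^2}.
$$
This proves $R(h\mu)\le\cM(h)R(\mu)$.
The same inequality for $1/h$ and $h\mu$ gives the reverse one.
\end{proof}

\begin{thm}\label{thm:Szego}
Let $\mu=w\,\dd z+\mu_s$ be a finite positive measure with singular part $\mu_s$. Then
$$
\lim_{n\to\infty}\hD_n(\mu)^{1/n}=\cM(w).
$$
\end{thm}

\begin{proof}
Each $z_i$ is uniformly distributed under the probability density $|V|^{2m}/Z_n$.
So Jensen's inequality gives $\hD_n(\mu)\ge\hD_n(w)\ge\cM(w)^n$.

For the upper bound we may assume $w\ge\delta>0$,
because $\cM(w+\delta)$ decreases to $\cM(w)$ as $\delta\to0$.
Let $h_0$ be $0$ on a null set carrying $\mu_s$, and $1/w$ elsewhere, so that $h_0\mu=\dd z$.
For $0<\eta<1/\delta$ put $h_\eta=\max(h_0,\eta)$.
Choose a continuous $h$ with $\eta\le h\le1/\delta$ and $\int|h-h_\eta|\,\dd\mu\le\eta^2\delta$.
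Then $h\mu\le\dd z+\nu$ for a positive $\nu$ with $\|\nu\|\le\eta\|\mu\|+\eta^2\delta$, and
$$
\log\cM(h)\ge\log\cM(h_\eta)-\eta\ge-\log\cM(w)-\eta .
$$
The two lemmas give
$R(\mu)=R(h\mu)/\cM(h)\le\cM(w)\exp(\eta+2\sqrt{M\|\nu\|})$.
Now let $\eta\to0$.
\end{proof}

\section{Eigenvalues for real symbols}

Let $\mu=f\,\dd z+\mu_s$ be a finite complex measure. Put
$$
\chi_n(\lambda)=\hD_n(\lambda\,\dd z-\mu),\qquad u_n=\frac1n\log|\chi_n|,
\qquad\nu_n=\frac1{2\pi}\Delta u_n .
$$
By Lemma \ref{lem:small}, the subharmonic functions $u_n$ are locally uniformly bounded above.
Since $\chi_n$ is monic, the mean of $u_n$ over $|\lambda|=t$ is at least $\log t$.
By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hormander},
\begin{equation}\label{eq:compact}
\text{$\{u_n\}$ is relatively compact in $L^1_{\mathrm{loc}}(\bC)$, and its limit points are subharmonic.}
\end{equation}

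\begin{thm}\label{thm:real}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $f$ is real-valued;
\item[(b)] $f$ is bounded, and its essential range $K$ has empty interior and connected complement.
\end{enumerate}
Then $\nu_n$ converges weakly to the image $f_*\dd z$ of the Haar measure.
\end{thm}

\begin{proof}
Let $U(\lambda)=\int\log|\lambda-f|\,\dd z$, so that $\Delta U=2\pi f_*\dd z$.
Theorem \ref{thm:Szego}, applied to $|\lambda\,\dd z-\mu|$, gives $\limsup u_n(\lambda)\le U(\lambda)$ for every $\lambda$.
Let $u$ be a limit point of $\{u_n\}$.
Then $u\le U$ almost everywhere, and hence everywhere, since both functions are subharmonic.
The circle means of $u$ are at least $\log t$, so
\begin{equation}\label{eq:mean}
0\le\int_\bT(U-u)(tz)\,\dd z\le\int_\bT\log^+\frac{|f|}{t}\,\dd z
\le\frac1t\int_{|f|>t}|f|\,\dd z=o(1/t)\qquad(t\to\infty).
\end{equation}

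In case (a), the function $U-u$ is nonnegative and superharmonic in the upper half-plane.
Suppose that it does not vanish identically there.
By the minimum principle it is strictly positive, and for some $c>0$ it is at least
$c\log|(\lambda+\mathrm i)/(\lambda-\mathrm i)|$ in the part of the half-plane where $|\lambda-\mathrm i|\ge1/2$.
Its mean over the semicircle of radius $t$ is then at least $c'/t$, contrary to \eqref{eq:mean}.
The lower half-plane is treated in the same way. Thus $u=U$ almost everywhere.

In case (b), \eqref{eq:mean} shows that $u=U$ outside a large disc.
By the minimum principle $u=U$ on the connected set $\bC\setminus K$.
So $\Delta(U-u)$ is a measure on $K$.
It annihilates all polynomials in $\lambda$, because $U-u$ has compact support.
Polynomials are dense in $C(K)$ by Lavrentiev's theorem, so $\Delta u=\Delta U$.

In both cases $\nu_n\to f_*\dd z$ as distributions.
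All these measures are probability measures, so the convergence is weak.
\end{proof}

\begin{example}
For $m=2$ and a real symbol with $d(0)=0$ we have
$\chi_2(\lambda)=\lambda^2-\frac43|d(1)|^2+\frac13|d(2)|^2$.
Thus $f=z^2+z^{-2}$ has the eigenvalues $\pm\mathrm i/\sqrt3$ when $n=2$.
Theorem \ref{thm:real} shows that only $o(n)$ eigenvalues stay away from the real axis. \qed
\end{example}

\section{Symbols with one singular point}

Let $\bE$ be the expectation with respect to $|V|^{2m}/Z_n$, and put
$\bE_r[F]=\bE[F(rz_1,\dots,rz_n)]$.
Suppose that $F$ is holomorphic when all its variables lie in an annulus $r_1<|z|<r_2$.
Then $\bE_r[F]$ does not depend on $r\in(r_1,r_2)$,
because it extends to a holomorphic, rotation invariant function of $r$.

Fix integers $s$ and $j\ge0$, and put
$$
\sigma=\prod_{i=1}^nz_i^{-j}(1-z_i)^s .
$$
We allow $s<0$, in which case the singularity at $1$ is not integrable over $\bT$.

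\subsection{The pure singularity}

\begin{lem}\label{lem:Morris}
For $0<r<1$,
\begin{equation}\label{eq:Morris}
\bE_r[\sigma]=(-1)^{jn}\prod_{i=0}^{n-1}\prod_{l=1}^j\frac{s-j+l+im}{l+im}.
\end{equation}
If no factor vanishes for any $n$, then $|\bE_r[\sigma]|\sim Cn^{j(s-j)/m}$ with $C>0$.
\end{lem}

\begin{proof}
Morris's identity (see \cite{FW}) states that, for integers $a,b\ge0$,
$$
\hD_n\big((1-z)^a(1-z^{-1})^b\big)
=\prod_{i=0}^{n-1}\frac{\Gamma(1+a+b+im)\,\Gamma(1+im)}{\Gamma(1+a+im)\,\Gamma(1+b+im)}.
$$
With $a=s-j$ and $b=j$ this is \eqref{eq:Morris} for $s\ge j$.
Only the homogeneous part of degree $jn$ of $\prod(1-z_i)^s$ contributes to $\bE_r[\sigma]$.
So both sides of \eqref{eq:Morris} are polynomials in $s$, and the identity holds for all $s$.
The last claim follows from Stirling's formula.
\end{proof}

For an integer $m$ and $s=-k<0$, no factor vanishes if and only if $j\le(-k\bmod m)$.
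This is the origin of the $m$-zeros.

\subsection{Polynomial bounds}

We use the strong Szeg\H{o} theorem only in the following form \cite{Johansson,Lambert}:
{\it if $u\in C^\infty(\bT)$ is real and has mean zero, then $\hD_n(e^u)$ converges as $n\to\infty$.}

\begin{lem}\label{lem:bounds}
The following bounds hold, with constants independent of $n\ge2$.
\begin{enumerate}
\item[(i)] $\hD_n(e^u)$ is bounded when $u$ ranges over a compact set of real functions of mean zero in $C^\infty(\bT)$.
\item[(ii)] There is $N$ such that $\bE[|p_k|^q]^{1/q}\le C_q|k|^N$ for all $k\ne0$ and $q\ge1$.
\item[(iii)] There is $A$ such that $\bE_r[|\sigma|^2]\le Cn^{2A}$ for $r=1-1/n$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $u\mapsto\sup_n\hD_n(e^u)$ is finite, convex and lower semicontinuous on a Fr\'echet space.
It is therefore continuous, and (i) follows.
In particular it is bounded on a set $\|u\|_{C^N}\le\varepsilon$.
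Applying this to small multiples of $\pm|k|^{-N}\mathrm{Re}\,z^k$ and $\pm|k|^{-N}\mathrm{Im}\,z^k$ gives (ii).

For (iii) we use the theorem of Killip and Nenciu \cite{KN}.
Together with the Szeg\H{o} recursion, it shows that $\prod_i|1-rz_i|$ has the law of
$\prod_{l=0}^{n-1}|1-\alpha_lB_l|$.
Here the $\alpha_l$ are independent and rotation invariant, $|\alpha_{n-1}|=1$,
and $|\alpha_l|^2$ has the law $\mathrm{Beta}(1,mh)$ for $h=n-1-l\ge1$.
The variable $B_l$ is a function of $\alpha_0,\dots,\alpha_{l-1}$ with $|B_l|\le r$.
For $h$ larger than a constant $h_0$, the conditional expectation of $|1-\alpha_lB_l|^{2s}$ is at most
$$
\sum_{i\ge0}\binom si^2\frac{i!}{(1+mh)_i}
=\frac{\Gamma(1+mh)\,\Gamma(1+mh+2s)}{\Gamma(1+mh+s)^2}=1+O(1/h).
$$
For $h\le h_0$ we have $|1-\alpha_lB_l|^{2s}\le n^{2|s|}$.
The product of these bounds grows polynomially in $n$, and $r^{-2jn}$ is bounded.
\end{proof}

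\subsection{Analytic perturbations}

For $s\ge0$ the next statement is a one-singularity instance of the asymptotics predicted in \cite{FF}.
We need it for poles as well.

\begin{prop}\label{prop:loop}
Assume that no factor of \eqref{eq:Morris} vanishes for any $n$.
Let $v(z)=\sum_{k\ne0}v_kz^k$ be holomorphic in an annulus around $\bT$, and put $X=\sum_iv(z_i)$.
Then, for $r<1$ close to $1$,
$$
\lim_{n\to\infty}\frac{\bE_r[\sigma e^X]}{\bE_r[\sigma]}
=\exp\Big(\frac1m\sum_{k\ge1}\big(kv_kv_{-k}-jv_k-(s-j)v_{-k}\big)\Big).
$$
The convergence is uniform when $v$ ranges over a bounded family on a fixed annulus.
\end{prop}

\begin{proof}
Regard the $p_k$ with $k\ne0$ as indeterminates, and put $\partial_k=\partial/\partial p_k$.
Let $\cP$ be the space of finite sums of series
$$
\sum_{k_1,\dots,k_d\ne0}c(k_1,\dots,k_d)\,p_{k_1}\cdots p_{k_d},\qquad
|c(k_1,\dots,k_d)|\le Ce^{-\delta(|k_1|+\dots+|k_d|)},
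$$
where $C,\delta>0$ depend on the series. Note that $X=\sum v_kp_k\in\cP$.
For $Q\in\cP$ and $0\le t\le1$ put $\langle Q\rangle=\bE_r[\sigma Qe^{tX}]$, with $r<1$ close to $1$.
We may evaluate this at $r=1-1/n$ when $n$ is large.
H\"older's inequality and Lemma \ref{lem:bounds} then give
\begin{equation}\label{eq:apriori}
\langle Q\rangle=O(n^A),
\end{equation}
where the exponent $A$ does not depend on $Q$.

We next derive the loop equations. Let $k>0$ and $F=Qe^{tX}$. The integral of
$$
\sum_iz_i\frac{\partial}{\partial z_i}\Big((z_i^k-1)\,\sigma F\,|V|^{2m}\Big)
$$
over the torus of radius $r$ is zero, where $z\,\partial/\partial z$ means $-\mathrm i$ times the angular derivative.
The logarithmic derivatives of $|V|^{2m}$ and $\sigma$ contribute, respectively,
\begin{align*}
m\sum_{i<l}(z_i^k-z_l^k)\frac{z_i+z_l}{z_i-z_l}&=m(n-k)p_k+m\sum_{0<l<k}p_lp_{k-l},\\
\sum_i(z_i^k-1)\frac{(s-j)z_i+j}{z_i-1}&=jn+s\sum_{0<l<k}p_l+(s-j)p_k .
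\end{align*}
The derivative of $z_i^k-1$ contributes $kp_k$.
The vector field sends $p_l$ to $l(p_{k+l}-p_l)$, where $p_0=n$.
The case $k<0$ follows by the substitution $z\mapsto1/z$, which exchanges $j$ and $s-j$ in these formulas.
Put $c_k=j$ for $k>0$ and $c_k=s-j$ for $k<0$, and set
$$
\pi_k=p_k-\frac{t|k|v_{-k}-c_k}{m}.
$$
Collecting the terms proportional to $n$, we obtain, for all $k\ne0$,
\begin{equation}\label{eq:loop}
\big\langle(m\pi_k-|k|\partial_{-k})Q\big\rangle=-\frac1n\langle L_kQ\rangle .
\end{equation}
The operator $L_k$ does not depend on $n$. For $k>0$ it is
\begin{align*}
L_k={}&\big((1-m)k+s-j\big)p_k+\sum_{0<l<k}(mp_lp_{k-l}+sp_l)\\
&+\sum_{l\ne0,-k}lp_{k+l}(\partial_l+tv_l)-\sum_{l\ne0}lp_l(\partial_l+tv_l),
\end{align*}
and for $k<0$ it is the mirror image of this expression.

The shifts $\pi_k-p_k$ are bounded, so $\cP$ has the same description in terms of the $\pi_k$.
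Let $Q\in\cP$ be homogeneous of degree $d\ge1$ in the $\pi_k$.
Write $Q=\sum_k\pi_kQ_k$ by separating the first index. By \eqref{eq:loop},
$$
\langle Q\rangle=\frac1m\Big\langle\sum_k|k|\partial_{-k}Q_k\Big\rangle
-\frac1{mn}\Big\langle\sum_kL_kQ_k\Big\rangle .
$$
Both sums belong to $\cP$. The first has degree $d-2$, and it is zero if $d=1$.
By induction on the degree, every $Q\in\cP$ satisfies
\begin{equation}\label{eq:reduce}
\langle Q\rangle=\gamma(Q)\langle1\rangle+\frac1n\langle Q'\rangle,
\end{equation}
where $\gamma(Q)\in\bC$ and $Q'\in\cP$ are independent of $n$ and polynomial in $t$.
In particular
$$
\gamma(X)=\frac1m\sum_{k\ne0}v_k(t|k|v_{-k}-c_k).
$$

Put $y(t)=\langle1\rangle$, so that $y'(t)=\langle X\rangle$.
Apply \eqref{eq:reduce} $K$ times, starting from $X$, and then apply \eqref{eq:apriori}. This gives
$$
y'(t)=\big(\gamma(X)+O(1/n)\big)\,y(t)+O(n^{A-K})
$$
uniformly in $t\in[0,1]$.
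By Lemma \ref{lem:Morris} we can fix $K$ so large that $n^{A-K}=o(|y(0)|)$.
Solving the linear equation, we find $y(1)/y(0)\to\exp\int_0^1\gamma(X)\,\dd t$, which is the stated limit.
Only finitely many operations have been used, and all bounds are uniform over bounded families of $v$.
\end{proof}

\section{Meromorphic symbols and the limiting spectrum}

From now on $m$ is a positive integer.

\subsection{Asymptotics for nonzero winding number}

\begin{thm}\label{thm:mero}
Let $f$ be meromorphic in $1-\varepsilon<|z|<\rho$, with no zero or pole on $\bT$
and with winding number $-\kappa\le0$.
Let $\zeta_1,\zeta_2,\dots$ be its $m$-zeros in $1<|z|<\rho$, ordered by increasing modulus.
If $\kappa>0$, assume that there are at least $\kappa$ of them and that one of the following holds:
\begin{enumerate}
\item[(a)] $|\zeta_\kappa|<|\zeta_{\kappa+1}|$, or there is no $\zeta_{\kappa+1}$;
\item[(b)] $\zeta_\kappa$ is the only zero or pole of $f$ on the circle $|z|=|\zeta_\kappa|$.
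\end{enumerate}
Then there is $C>0$ such that
$$
|\hD_n(f)|\sim C\,n^\gamma\,\Lambda_m(f)^n,\qquad
\gamma=\frac1m\sum_\zeta j_\zeta(s_\zeta-j_\zeta).
$$
Here $j_\zeta$ is the number of times that the point $\zeta$ occurs among $\zeta_1,\dots,\zeta_\kappa$,
and $s_\zeta$ is the order of $f$ at $\zeta$, which is negative at a pole.
\end{thm}

\begin{proof}
For $\kappa=0$ this is Proposition \ref{prop:loop} with $s=j=0$. Let $\kappa>0$.
In case (a), choose $R>|\zeta_\kappa|$ such that $f$ has no zero or pole in $|\zeta_\kappa|<|z|\le R$,
and put $\zeta=R$ and $s=j=0$.
In case (b), put $\zeta=\zeta_\kappa$, $R=|\zeta|$, $s=s_\zeta$ and $j=j_\zeta$.
In either case there are exactly $\kappa-j$ of the $m$-zeros in $1<|z|<R$,
and no factor of \eqref{eq:Morris} vanishes.

Let $b_1,\dots,b_h$ be the poles in $1<|z|<R$, and let $k_1,\dots,k_h$ be their orders.
Put $N_i=\lceil k_i/m\rceil$, so that $b_i$ occurs $mN_i-k_i$ times as an $m$-zero.
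Take $r<R$ so close to $R$ that $f$ has no zero or pole in $r\le|z|<R$.

\medskip\noindent
{\it Moving the contours.}
On $\bT^n$ the weight $|V|^{2m}$ equals the Laurent polynomial $\prod_{i\ne l}(1-z_i/z_l)^m$.
So in each variable we may replace $\bT$ by the circle $|z|=r$ minus small circles around the $b_i$.
Consider the terms in which $n_i$ variables go around $b_i$ for each $i$.
Call these variables $w_1,\dots,w_N$, where $N=\sum n_i$. The total of these terms is
\begin{equation}\label{eq:term}
\frac{(-1)^N\,n!}{(n-N)!\prod n_i!}\,\frac{Z_{n-N}}{Z_n}
\oint\hD_{n-N}\big(f_w(r\,\cdot)\big)\prod_{a\ne a'}\Big(1-\frac{w_a}{w_{a'}}\Big)^m
\prod_a\frac{f(w_a)\,\dd w_a}{2\pi\mathrm i\,w_a},
\end{equation}
where $\dd w_a$ is the complex line element and
$$
f_w(z)=f(z)\prod_a\Big(-\frac z{w_a}\Big)^m\Big(1-\frac{w_a}z\Big)^{2m}.
$$
The factor $\hD_{n-N}(f_w(r\,\cdot))$ is a Laurent polynomial in $w$.
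The product over $a\ne a'$ vanishes to order $mn_i(n_i-1)$ when the $n_i$ variables meet at $b_i$,
while the residue involves derivatives of total order at most $n_i(k_i-1)$.
Hence \eqref{eq:term} is zero unless $n_i\le N_i$ for all $i$.
For the finitely many remaining terms, the prefactor is asymptotic to a nonzero constant times $n^{(1-m)N}$.

\medskip\noindent
{\it The smaller terms.}
Let $f_b$ denote $f_w$ with each $w_a$ placed at its pole.
Given $\eta>0$, we have $|f_w|\le(1+\eta)|f_b|$ on $|z|=r$ if the small circles are small enough.
By Theorem \ref{thm:Szego}, the upper limit of the $n$-th root of the modulus of \eqref{eq:term} is at most
$\cM(f_b(r\,\cdot))$.
The term does not depend on $r$. Letting $r\to R$, we obtain the bound
\begin{equation}\label{eq:rate}
\cM\big(f(R\,\cdot)\big)\prod_i\big(R/|b_i|\big)^{mn_i}.
\end{equation}
This is strictly increasing in each $n_i$.
When $n_i=N_i$ for all $i$, Jensen's formula shows that it equals
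$$
\cM(f)\,R^{-\kappa}\prod_{l=1}^{\kappa-j}\frac R{|\zeta_l|}=\Lambda_m(f).
$$
So all other terms are exponentially smaller than $\Lambda_m(f)^n$.

\medskip\noindent
{\it The main term.}
Let $n_i=N_i$ for all $i$.
The winding number of $f_w$ on $|z|=r$ is then $-\kappa+(\kappa-j)=-j$. Therefore
$$
f_w(\zeta z)=g\prod_aw_a^{-m}\cdot z^{-j}(1-z)^se^{v_w(z)} .
$$
Here $v_w$ is holomorphic near $\bT$, has mean zero, and depends holomorphically on $w$.
The constant $g\ne0$ does not depend on $w$, because $\log(1-w_a/(\zeta z))$ has mean zero.
By the computation of \eqref{eq:rate}, we have $|g|\prod_i|b_i|^{-mN_i}=\Lambda_m(f)$.
Proposition \ref{prop:loop} gives
$$
\hD_{n-N}\big(f_w(r\,\cdot)\big)=\Big(g\prod_aw_a^{-m}\Big)^{n-N}S_{n-N}\,\big(H(w)+o(1)\big)
$$
uniformly for $w$ near the poles.
Here $S_n$ is the product \eqref{eq:Morris}, and $H$ is continuous and nowhere zero.

For the variables around $b_i$, substitute $w_a=b_i(1+x_a/(mn))$ with $|x_a|=1$.
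Then $w_a^{-m(n-N)}=b_i^{-m(n-N)}(e^{-x_a}+o(1))$.
The pole, the differentials and the Vandermonde factor produce
the power $n^{N_i(k_i-1)-mN_i(N_i-1)}$.
After these powers are removed, the integral converges to a nonzero constant times $\prod_iJ(N_i,k_i)$, where
$$
J(N,k)=\oint V(x_1,\dots,x_N)^{2m}\prod_{a=1}^N\frac{x_a^{-k}e^{-x_a}\,\dd x_a}{2\pi\mathrm i}.
$$

We must check that $J(N_i,k_i)\ne0$. Write $V^{2m}=\sum_\alpha C_\alpha x^\alpha$.
The Laguerre form of Selberg's integral (see \cite{FW}) is equivalent to the polynomial identity
$$
\sum_\alpha C_\alpha\prod_a(c)_{\alpha_a}=\prod_{l=0}^{N-1}(c)_{lm}\frac{((l+1)m)!}{m!},
$$
where $(c)_l=c(c+1)\cdots(c+l-1)$.
The residue of $x^{l-k}e^{-x}$ at $0$ is $(-1)^{k-1}(1-k)_l/(k-1)!$.
So $J(N,k)$ is a nonzero multiple of $\prod_{l<N}(1-k)_{lm}$.
This product is nonzero when $(N-1)m\le k-1$, as is the case for $N=\lceil k/m\rceil$.

It remains to add the exponents of $n$.
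The factor $S_{n-N}$ contributes $j(s-j)/m$. The pole $b_i$ contributes
$$
(1-m)N_i+N_i(k_i-1)-mN_i(N_i-1)=-N_i(mN_i-k_i)=\frac{j_{b_i}(s_{b_i}-j_{b_i})}m .
$$
A zero in $1<|z|<R$ has $j_\zeta=s_\zeta$ and contributes nothing to $\gamma$. This completes the proof.
\end{proof}

By \cite[Theorem 5.1]{M}, the rectangular Jack functions satisfy
$$
P^{(m)}_{(n^L)}=\hD_n(z^{-L}E(z)),\qquad Q^{(1/m)}_{(L^n)}=\hD_n(z^{-L}G(z)),
$$
where $E(z)=\sum e_kz^k$ and $G(z)=\sum g_k^{(1/m)}z^k$ generate
the elementary symmetric functions and the one-row Jack $Q$-functions.

\begin{cor}
Specialize the algebra of symmetric functions so that $E(z)$ is meromorphic in a disc about $0$.
Suppose that its $m$-zeros $\zeta_1,\zeta_2,\dots$ in that disc
satisfy the assumptions of Theorem \ref{thm:mero} with $\kappa=L$. Then
$$
\big|P^{(m)}_{(n^L)}\big|\sim C\,n^\gamma\,|\zeta_1\cdots\zeta_L|^{-n}\qquad(n\to\infty),
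$$
with $C>0$ and $\gamma$ as in that theorem.
The same holds for $Q^{(1/m)}_{(L^n)}$ with $G$ in place of $E$.
\end{cor}

\begin{proof}
By homogeneity we may rescale $z$ so that $E$ has no zero or pole in $|z|\le1$.
Then $z^{-L}E(z)$ has winding number $-L$, and $\cM(z^{-L}E)=E(0)=1$. The same applies to $G$.
\end{proof}

\subsection{The limiting spectrum for rational symbols}

\begin{thm}\label{thm:main}
Let $f$ be a nonconstant rational function with no pole on $\bT$.
Assume that distinct poles of $f$ in $\bC\setminus\{0\}$ have distinct moduli. Then
$$
\frac1n\log|\chi_n(\lambda)|\longrightarrow\log\Lambda_m(\lambda-f)
$$
almost everywhere and in $L^1_{\mathrm{loc}}(\bC)$.
The measures $\nu_n$ converge weakly to the probability measure
$\frac1{2\pi}\Delta_\lambda\log\Lambda_m(\lambda-f)$.
\end{thm}

\begin{proof}
We show that Theorem \ref{thm:mero} applies to $\lambda-f(z)$ or to $\lambda-f(1/z)$ for almost every $\lambda$.
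The two symbols have the same $\hD_n$.
Discard the values $f(0)$ and $f(\infty)$, the critical values of $f$,
and the images of $\bT$ and of the circles $|z|=|b|$ through the poles $b\in\bC\setminus\{0\}$.
This set has area zero.
Off it, the zeros of $\lambda-f$ are simple and locally holomorphic in $\lambda$.

Suppose that two of these zeros have equal moduli on a set of positive area.
Then their ratio is a constant $\omega\in\bT$, and $f(\omega z)=f(z)$ identically.
The numbers $\omega\in\bT$ with the latter property form a finite group, of order $q$ say.
After discarding another null set, we may thus assume that the zeros of each modulus form a single orbit of this group.

By symmetry, let the winding number of $\lambda-f$ be $-\kappa\le0$. We may assume $\kappa>0$.
The argument principle shows that $\lambda-f$ has at least $\kappa$ zeros in $1<|z|<\infty$.
If $q=1$, condition (b) holds.
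If $q>1$, then $f$ has no pole in $\bC\setminus\{0\}$, since such a pole would share its modulus with another one.
Moreover $q$ divides $\kappa$, and so condition (a) holds.

Theorem \ref{thm:mero} now gives the convergence almost everywhere,
and \eqref{eq:compact} upgrades it to convergence in $L^1_{\mathrm{loc}}$.
For large $|\lambda|$ the winding number is zero, so the limit is $\log|\lambda|+o(1)$.
Its Laplacian therefore has mass $2\pi$, and the weak convergence of $\nu_n$ follows.
\end{proof}

\begin{example}\label{ex:loop}
Let $f(z)=\{cz(1-cz)\}^{-1}$ with $0<c<1$.
For $m\ge2$, Theorem \ref{thm:mero} gives $|\hD_n(f)|\sim Cn^{-2/m}$.
This agrees with the exact value $\prod_{i=1}^{n-1}\frac{im-1}{im+1}$ found in \cite[Example 4.2]{M}.

The polynomial $\chi_n$ does not depend on $c$.
Let $z_1$ be the root of $z(1-z)=1/\lambda$ with $\mathrm{Re}\,z_1\le1/2$. Then
$$
\Lambda_1(\lambda-f)=\frac1{|z_1|},\qquad
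\Lambda_m(\lambda-f)=\frac1{\min(|z_1|,1)}\quad(m\ge2).
$$
For $m=1$ the limiting measure has an atom of mass $1/2$ at $0$, and the rest is spread over $[0,4]$.
For $m\ge2$ it is the image, under $z\mapsto1/(z(1-z))$, of the measure $\frac1{2\pi}\dd\arg z$
on the boundary of $\{|z|<1,\ \mathrm{Re}\,z<1/2\}$.
It gives mass $1/3$ to the segment $[1,4]$ and mass $2/3$ to a closed curve through $1$ and $-1/2$. \qed
\end{example}

\begin{remark}
Let $m>0$ be irrational, with $\hD_n$ defined by \eqref{eq:Heine}.
Then no factor of \eqref{eq:Morris} vanishes when $s<0$.
Theorems \ref{thm:mero} and \ref{thm:main} remain true if every pole is repeated infinitely often
among the $m$-zeros.
Indeed, we then have $h=0$ in the proof of Theorem \ref{thm:mero},
so no pole is crossed and only \S\S2--4 are used. \qed
\end{remark}

\end{document}
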